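\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\VERT}{\vert\kern-0.3ex\vert\kern-0.3ex\vert}

\begin{document}

\title{\bf Well-posedness of Deflagration Fronts and Phase Boundaries with Surface Tension or Markstein's Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two inviscid compressible fluids separated by a front through which mass flows at subsonic speed, as in evaporation, condensation, and slow combustion. The curvature of the front enters the jump conditions through surface tension or through Markstein's law for the burning rate. Without these terms the Darrieus--Landau instability makes many such fronts ill posed. We prove the local well-posedness of the nonlinear problem in Sobolev spaces, for the full Euler equations in any dimension $d\ge2$ and a general kinetic relation, under two explicit algebraic conditions. Borderline cases aside, these conditions are also necessary for the linearization at a planar front to be well posed. We verify them for liquid--vapor phase boundaries, for Landau's burning liquids, and for Markstein's flames. The main step is to show that the linearized front solves a heat equation up to a small perturbation.
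\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\Sigma(t)$ be a moving front in $\R^d$, $d\ge2$, across which one inviscid compressible fluid is converted into another: a liquid evaporates, a vapor condenses, or a fuel burns. In the domains $\Omega^\pm(t)$ on its two sides, the flow obeys the Euler equations
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_t\rho+\nabla\cdot(\rho v)=0,\\
&\p_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla p=0,\\
&\p_t(\rho E)+\nabla\cdot\big((\rho E+p)v\big)=0,
\end{aligned}\right.
\end{equation}
for the density $\rho$, velocity $v$, pressure $p$, and total energy $E=e+\frac12|v|^2$. Each phase has its own smooth constitutive laws $\rho^\pm(p,S)$ and $e^\pm(p,S)$, where $S$ is the entropy and $e^\pm$ includes any heat of reaction. They satisfy $\vartheta\,\mathrm dS=\mathrm de+p\,\mathrm d(1/\rho)$, with positive density, temperature $\vartheta$, and sound speed $c=(\p_p\rho)^{-1/2}$.

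Write $\bm n$ for the unit normal directed into $\Omega^+(t)$, $\mathcal V$ for the normal speed of the front, $\cH=-\nabla\cdot\bm n$ for its curvature, and $[w]=w^+-w^-$. Put $u=v\cdot\bm n-\mathcal V$ and $\beta=e+p/\rho+\frac12u^2$. With surface tension $\fs\ge0$ and nonzero mass flux $j$, the balance laws on $\Sigma(t)$ are
\begin{equation}\label{jump}
\rho^+u^+=\rho^-u^-=:j,\quad [v_{\rm tan}]=0,\quad [\beta]=0,\quad
\cM:=[p+\rho u^2]=\fs\cH .
\end{equation}
We consider subsonic fronts,
\begin{equation}\label{subsonic}
0<u^\pm<c_\pm .
\end{equation}
They are undercompressive, so one more condition is needed. This is the kinetic relation
\begin{equation}\label{kinetic}
\cF(j,p^+,p^-,S^+,S^-)+\fm\cH=0,
\end{equation}
with a smooth function $\cF$ and a constant $\fm\ge0$. The main examples are the following.
\begin{itemize}
\item[(P)] {\it Phase boundaries}: $\fm=0$ and $\cF=\mathcal K(j)-[S]$, where $\mathcal K\equiv0$ is the reversible case. In the {\it isothermal model}, the unknown $S$, the energy equation, and the condition $[\beta]=0$ are omitted. Then $p=p(\rho)$, $\beta=g(\rho)+\frac12u^2$ with $g'=p'/\rho$, and $\cF=\mathcal K(j)+[\beta]$.
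\item[(C)] {\it Deflagrations}: $\cF=\cF(j,p^-,S^-)$ with $\p_j\cF>0$. The choice $\cF=j/\rho^--u_0$ gives the law $u^-=u_0-\fm\cH$. This is the model of {\sc Landau} \cite{L44} if $\fm=0$ and that of {\sc Markstein} \cite{Mar51} if $\fm>0$.
\end{itemize}

When $\fs=\fm=0$, the problem belongs to the theory of multidimensional fronts founded by {\sc Majda} \cite{Maj83} and refined by {\sc M\'etivier} \cite{M01}. That theory has been extended to strong detonations by {\sc Costanzino et al.}~\cite{CJLW07}, and to uniformly stable undercompressive fronts by {\sc Freist\"uhler} \cite{F98} and {\sc Coulombel} \cite{C03}. {\sc Benzoni-Gavage} \cite{B98,B99} found that isothermal phase boundaries are weakly stable when reversible and uniformly stable when slightly dissipative. The corresponding nonlinear theorems are due to {\sc Coulombel--Secchi} \cite{CS08} and {\sc Wang--Xin} \cite{WX03}. Deflagrations lie outside this theory: Darrieus and {\sc Landau} \cite{L44} discovered that their perturbations grow at a rate proportional to the wave number.

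Curvature terms are the classical remedy. For incompressible flow, {\sc Landau} \cite{L44} showed that surface tension removes the short-wave instability of a burning liquid, and {\sc Markstein} \cite{Mar51} obtained the same effect for flames. For compressible liquid--vapor interfaces with surface tension, {\sc Benzoni-Gavage--Freist\"uhler} \cite{BF04} carried out the normal mode analysis. {\sc Kabil--Rohde} \cite{KR14,KR16} derived energy estimates and solved the linearized isothermal problem with constant coefficients. All these results are linear. We know of no existence theorem for the nonlinear problem \eqref{euler}--\eqref{kinetic} with $\fs+\fm>0$, and none for curved deflagration fronts of the Euler equations in Sobolev spaces. The aim of this paper is to prove one.

Our starting point is the idea used by {\sc Trakhinin--Wang} \cite{TW22} for MHD contact discontinuities; see also {\sc Stevens} \cite{S16} for vortex sheets. The curvature term gives extra spatial regularity to the perturbation $\psi$ of the interface. Destabilizing boundary terms thereby become harmless, and no sign condition on them is needed. In our problem the terms in question are those containing the tangential gradient of $\psi$, which drive the Darrieus--Landau instability.

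In \cite{TW22} no mass crosses the interface, and the leading boundary term of the energy identity is the pressure jump times the interface velocity. With mass flux this structure is lost, and we argue differently. We first solve the fluid equations with $\psi$ regarded as given, and insert the solution in the one remaining boundary condition. We then prove that the resulting nonlocal operator is $\mu\p_t\psi$, up to an arbitrarily small multiple of $\p_t\psi$ and terms controlled by the tangential gradient. The explicit coefficient $\mu$ measures the reaction of the waves emitted by the front. If $\mu>0$, the front therefore solves a perturbed heat equation. No derivatives are lost in the linear estimate, so a Picard iteration in the manner of \cite{Maj83,M01} replaces the Nash--Moser scheme of \cite{TW22}.

The results are stated in \S\ref{sec:non}. The stability conditions are interpreted, and checked for (P) and (C), in \S\ref{sec:modes}. We solve the linearized problem in \S\ref{sec:lin} and the nonlinear one in \S\ref{sec:it}. Appendix~\ref{app} shows that the curvature terms and the stability conditions cannot be dropped.

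\section{Nonlinear Problems and Main Result}\label{sec:non}

\subsection{Free Boundary Problem}

A {\it state} is a set of values $(p^\pm,v^\pm,S^\pm,\bm n,\mathcal V)$ satisfying \eqref{subsonic} and the first three conditions in \eqref{jump}. We put
\[
M_\pm=\frac{u^\pm}{c_\pm},\qquad a_\pm=\frac{c_\pm}{\rho^\pm},\qquad
\Gamma=-\frac{c_+^2\,\p_S\rho^+}{\rho^+\vartheta^+},\qquad \Lambda=1+\Gamma M_+ .
\]
We include in the definition of a state that $[\rho]\ne0$ and that the Gr\"uneisen coefficient $\Gamma$ is nonnegative.

Consider infinitesimal perturbations, marked by a dot, that keep $S^-$ fixed and preserve $[\rho u]=[\beta]=0$. Set $\dot q=\vartheta^+\dot S^+$. Since $\dot\beta=\dot p/\rho+\vartheta\dot S+u\dot u$ on each side, these perturbations are parametrized by $(\dot j,\dot\beta,\dot q)$, with
\begin{equation}\label{pdot}
\dot p^-=\frac{\rho^-\dot\beta-u^-\dot j}{1-M_-^2},\qquad
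\dot p^+=\frac{\rho^+\dot\beta-u^+\dot j-\rho^+(1+\Gamma M_+^2)\dot q}{1-M_+^2}.
\end{equation}
The differentials of $\cM$ and $\cF$ become the linear forms
\begin{equation}\label{forms}
\cM'=[u]\dot j+[\rho]\dot\beta-\rho^+\dot q,\qquad
\cF'=f_0\dot j-f_1\dot\beta-f_2\dot q,
\end{equation}
where the second formula defines $f_0,f_1,f_2$. In the isothermal model we set $\Gamma=0$, $\vartheta^+=1$, $\dot\beta=\dot\beta^-$, and $\dot q=-[\dot\beta]$. With this convention all formulas below hold for that model too.

Let
\[
\kappa_0=\fs f_0+\fm[u],\qquad \kappa_1=\fs f_1-\fm[\rho],\qquad \kappa_2=\fs f_2+\fm\rho^+,
\]
so that $\fs\cF'+\fm\cM'=\kappa_0\dot j-\kappa_1\dot\beta-\kappa_2\dot q$. For $\operatorname{Re}\tau\ge0$, $k\ge0$, and $(\tau,k)\ne0$, define
\[
\omega_\pm=\sqrt{\tau^2+c_\pm^2(1-M_\pm^2)k^2},\quad
Y_\pm=\frac{\omega_\pm}{a_\pm},\quad
X=\frac1{a_+}\Big(\Gamma M_++\frac{\omega_++M_+\tau}{\tau+M_+\omega_+}\Big).
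\]
The square root has positive real part for $\operatorname{Re}\tau>0$ and is extended by continuity. The numbers $\tau$ and $\omega_+$ lie in one closed quadrant and do not both vanish, so $X$ is well defined. We set
\begin{equation}\label{Delta}
\Delta(\tau,k)=\kappa_2(Y_++Y_-)+(\kappa_0Y_-+\kappa_1\tau)X .
\end{equation}
Finally, we introduce two values of $(\dot j,\dot\beta,\dot q)$,
\[
\bm r_1=\Big(1,\,-a_-,\,-\frac{a_++a_-}{\Lambda}\Big),\qquad
\bm r_2=\Big(0,\,-c_--u^-,\,-\frac{c_++c_--[u]}{\Lambda}\Big),
\]
and the numbers
\begin{equation}\label{mu}
\mathfrak D=\cF'(\bm r_1)\cM'(\bm r_2)-\cF'(\bm r_2)\cM'(\bm r_1),\quad
\mathfrak N=\fs\cF'(\bm r_1)+\fm\cM'(\bm r_1),\quad
\mu=\frac{\mathfrak D}{\mathfrak N}.
\end{equation}
Note that $\Delta(1,0)=\Lambda\mathfrak N/(a_+a_-)$.

\begin{definition}
A state is called stable if
\begin{itemize}
\item[\rm(S1)] $\Delta(\tau,k)\ne0$ whenever $\operatorname{Re}\tau\ge0$, $k\ge0$, and $(\tau,k)\neq0$;
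\item[\rm(S2)] $\mu>0$.
\end{itemize}
\end{definition}

\subsection{Reformulated Problem in a Fixed Domain}

We take $\Omega^\pm(t)=\{\pm(x_1-\varphi(t,x'))>0\}$ with $x'=(x_2,\dots,x_d)$. For $N=(1,-\D_{x'}\varphi)$ we have
\[
u^\pm=\frac{v^\pm\cdot N-\p_t\varphi}{|N|},\qquad
\cH(\varphi)=\sum_{i,n=2}^d a^{in}\p_i\p_n\varphi,\qquad
a^{in}=\frac{\delta_{in}}{|N|}-\frac{\p_i\varphi\,\p_n\varphi}{|N|^3},
\]
and the matrix $(a^{in})$ is positive definite.

Let $\Omega=\{x_1>0\}$ and $\Sigma=\p\Omega$. Fix $\chi\in C_0^\infty(\R)$, equal to $1$ near $0$, with $\|\chi'\|_{L^\infty}\|\varphi_0\|_{L^\infty}\le\frac12$, where $\varphi_0$ is the initial front. Put $\Psi=\chi(x_1)\varphi$ and $\Phi^\pm=\pm x_1+\Psi$. We evaluate $U^\pm=(p^\pm,v^\pm,S^\pm)$ at $(t,\Phi^\pm,x')$ and collect both sides in $U=(U^+,U^-)$.

In the variables $(p,v,S)$ the Euler equations are symmetric hyperbolic. Hence they take the form $L(U,\varphi)U=0$ in $\Omega$, where
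\[
L=\sum_{i=0}^dA_i(U,\D\Psi)\p_i,\qquad \p_0=\p_t,\quad \D=(\p_0,\dots,\p_d).
\]
The matrices $A_i$ are symmetric and block diagonal, $A_0>0$, and each of the two blocks of $L$ has characteristics of constant multiplicity.

Assume $\fs+\fm>0$ and set $j=\rho^-u^-$. We eliminate the curvature from all boundary conditions but one by defining
\[
\mathbb B=\Big([\rho u],\ \big([v_i]+[v_1]\p_i\varphi\big)_{i=2}^d,\ [\beta],\ \fs\cF+\fm\cM\Big),\qquad
\ell=\frac{\fs\cM-\fm\cF}{\fs^2+\fm^2}.
\]
These are smooth functions of $U$ and $\D_{\rm tan}\varphi=(\p_t\varphi,\D_{x'}\varphi)$. The free boundary problem is equivalent to
\begin{subequations}\label{NP}
\begin{alignat}{2}
&L(U,\varphi)U=0&\quad&\text{in }\Omega,\label{NPa}\\
&\mathcal B(U,\varphi):=\big(\mathbb B,\ \ell-\cH(\varphi)\big)=0&&\text{on }\Sigma,\label{NPb}\\
&(U,\varphi)=(U_0,\varphi_0)&&\text{at }t=0.
\end{alignat}
\end{subequations}

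The first boundary condition gives
\begin{equation}\label{speed}
\p_t\varphi=[\rho v]\cdot N/[\rho].
\end{equation}
Equations \eqref{NPa} and \eqref{speed} determine formally the time derivatives $U_{(n)}$ and $\varphi_{(n)}$ at $t=0$. The data are {\it compatible up to order $m-1$} if, with these values, $\p_t^n\mathcal B=0$ at $t=0$ for $0\le n\le m-1$.

\subsection{Main Result}

Let $\bar U$ be a constant vector such that $(\bar U,0)$ solves \eqref{NPb}. It describes a planar front in its rest frame.

\begin{theorem}\label{thm:main}
Let $\fs,\fm\ge0$ with $\fs+\fm>0$, and let $m>(d+3)/2$ be an integer. Let
\[
U_0-\bar U\in H^{m+1}(\Omega),\qquad \varphi_0\in H^{m+3/2}(\R^{d-1})
\]
be compatible up to order $m-1$, with $U_0$ ranging in a compact subset of the domain of the constitutive laws. Assume that the planar front and every point of the initial front define stable states. Then, for some $T>0$, problem \eqref{NP} has a unique solution with
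\[
U-\bar U\in H^m((0,T)\times\Omega),\qquad
(U-\bar U)|_\Sigma,\ \varphi,\ \D_{\rm tan}\varphi,\ \D_{x'}^2\varphi\in H^m((0,T)\times\Sigma).
\]
If compatible data converge to $(U_0,\varphi_0)$ in $H^{m+1}\times H^{m+3/2}$, then the corresponding solutions eventually exist on $(0,T)$, and the functions just listed converge in $H^s$ for every $s<m$.
\end{theorem}

The data need not be close to the planar front. The next theorem shows that the stability assumption holds for the classical models.

\begin{theorem}\label{thm:models}
Let $\fs+\fm>0$. A state is stable in each of the following cases.
\begin{itemize}
\item[\rm(a)] The law is {\rm(P)}, $\mathcal K'\ge0$, $c_+^2(1-M_+^2)\ne c_-^2(1-M_-^2)$, and
\begin{equation}\label{conda}
\Gamma M_+[\rho](c_-+u^-)\le\rho^+c_++\rho^-c_- .
\end{equation}
\item[\rm(b)] The law is {\rm(C)}, $[\rho]<0$, and $\nu:=-\p_{p^-}\cF/\p_j\cF$ satisfies
\begin{equation}\label{condb}
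\nu+\fm>0,\qquad 0\le\nu\,(c_++[u])\le1-M_- .
\end{equation}
\end{itemize}
\end{theorem}

Inequality \eqref{conda} is automatic in the isothermal model and for evaporation ($[\rho]<0$). For the Landau--Markstein law $\nu=u^-/c_-^2$, and \eqref{condb} reads $u^-(c_++c_-+[u])\le c_-^2$. This holds for slow combustion, whatever the expansion ratio.

\begin{remark}\rm
Every front in case (b) is violently unstable when $\fs=\fm=0$. A zero of $\Delta$ with $\operatorname{Re}\tau>0$, or the inequality $\mu<0$, causes violent instability in spite of the curvature terms; see Proposition~\ref{prop:inst}. We leave open the borderline cases, in which $\Delta$ vanishes on $\operatorname{Re}\tau=0$ or $\mu=0$.
\end{remark}

\begin{remark}\rm
There are many curved compatible data. By Galilean invariance, a change of $\p_t\varphi$ in $(\mathbb B,\ell)$ has the same effect as a common change of $v_1^\pm$. Lemma~\ref{lem:modes} below then shows that $\p_U(\mathbb B,\ell)$ is onto at a stable state. For any small $\varphi\in C_0^\infty(\R^d)$, the implicit function theorem therefore gives boundary values of $U$ that satisfy \eqref{NPb}. Since $A_1$ is invertible, \eqref{NPa} determines all their normal derivatives, and Borel's lemma provides the data.
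\end{remark}

\subsection{Notation and Calculus Inequalities}

For a fixed $T_*\in(0,1]$ and $0<T\le T_*$, let $\Omega_T=(-T_*,T)\times\Omega$ and $\Sigma_T=(-T_*,T)\times\Sigma$. The norms of $H^s(\Omega_T)$ and $H^s(\Sigma_T)$ are $\|\cdot\|_s$ and $|\cdot|_s$. We write $\mathscr F^s$ for the subspaces of functions that vanish for $t<0$. We also use
\begin{align*}
&\mathscr Y^s=\{\psi\in\mathscr F^s(\Sigma_T):\ \langle\psi\rangle_s:=|\p_t\psi|_s+|\D_{x'}^2\psi|_s<\infty\},\\
&\mathscr Z^s=\{(V,\psi)\in\mathscr F^s(\Omega_T)\times\mathscr Y^s:\ \VERT(V,\psi)\VERT_s:=\|V\|_s+|V|_s+\langle\psi\rangle_s<\infty\}.
\end{align*}
The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $T$.

Integration in time and interpolation in $x'$ give, for $w\in\mathscr F^m$ and $\psi\in\mathscr Y^s$,
\begin{equation}\label{poinc}
|w|_{m-1}\lesssim T|w|_m,\qquad |\psi|_s\lesssim T\langle\psi\rangle_s,\qquad
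|\D_{x'}\psi|_s\lesssim T^{1/2}\langle\psi\rangle_s .
\end{equation}
Since $m-1>(d+1)/2$, the spaces $H^{m-1}$ and $H^m$ on $\Omega_T$ and $\Sigma_T$ are algebras of bounded functions, stable under composition with smooth maps that vanish at $0$. For $|\alpha|\le m$,
\begin{equation}\label{moser}
\|[\D^\alpha,h]w\|_0\lesssim\|\D h\|_{m-1}\|w\|_{m-1},
\end{equation}
and likewise on $\Sigma_T$.

We need one more commutator estimate. Let $\varrho(\gamma,\sigma,\xi)$ be smooth and homogeneous of degree zero on $\{\gamma\ge0\}\setminus\{0\}$. For fixed $\gamma\ge1$, regard it as a Fourier multiplier in $(t,x')$. If $h$ is Lipschitz, then
\begin{equation}\label{CM}
\|[h,\varrho]Zw\|_{L^2}\le C_\varrho\|\nabla h\|_{L^\infty}\|w\|_{L^2}
\quad\text{for }Z\in\{\gamma,\p_t,\p_2,\dots,\p_d\},
\end{equation}
where $C_\varrho$ is bounded by finitely many derivatives of $\varrho$ on the unit half-sphere. After rescaling $(t,x')$ by $\gamma$, this is the theorem of {\sc Coifman--Meyer} \cite{CM78} on commutators of Lipschitz functions with operators of order at most one.

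\section{Normal Mode Analysis}\label{sec:modes}

\subsection{Decaying Modes}

Fix a state. After a rotation and a Galilean transformation, the front is $\{x_1=0\}$ and $v^\pm=(u^\pm,0)$. We look for perturbations proportional to $e^{\tau t+\ri\xi\cdot x'}$ that decay away from the front, with $\operatorname{Re}\tau>0$ and $k=|\xi|$. On each side we use the coordinates $(y,w,\dot v',\dot S)$, where $\dot v'$ is the tangential velocity and
\[
y=\rho\dot v_1+u\dot p/c^2,\qquad w=\dot p/\rho+u\dot v_1 .
\]

The decaying acoustic mode on the side $\pm$ is
\[
\dot v=(\lambda,\ri\xi)\phi\,e^{\lambda x_1},\qquad
\dot p=-\rho(\tau+u\lambda)\phi\,e^{\lambda x_1},\qquad
\lambda=\frac{u\tau\mp c\,\omega}{c^2-u^2}.
\]
Its trace is
\begin{equation}\label{acoustic}
(y,w,\dot v',\dot S)=(\mp Y_\pm,\,-\tau,\,\ri\xi,\,0)\,\phi .
\end{equation}
The remaining modes are proportional to $e^{-\tau x_1/u}$ and decay only on the side $+$. They are characterized by $\dot p=0$ and $\tau\dot v_1=u\,\ri\xi\cdot\dot v'$.

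The decaying traces on the side $-$ therefore form the line \eqref{acoustic}. Those on the side $+$ form the hyperplane
\begin{equation}\label{plane}
\frac{\tau+M_+\omega_+}{\rho^+}\,y-\frac{\omega_++M_+\tau}{c_+}\,w-u^+(1-M_+^2)\,\ri\xi\cdot\dot v'=0 .
\end{equation}
Indeed, both kinds of modes satisfy \eqref{plane}, and they span a hyperplane for generic $(\tau,\xi)$. The vector in \eqref{acoustic} and the form in \eqref{plane} are continuous and nonzero for $\operatorname{Re}\tau\ge0$, $(\tau,\xi)\ne0$. They thus describe the decaying subspaces and their continuous extensions on this whole set.

Let $\psi$ be the amplitude of the front and $\phi$ that of the acoustic mode on the side $-$. Since $\dot u=\dot v_1-\tau\psi$ and $\dot S^-=0$, we have
\begin{equation}\label{jb}
\dot j=Y_-\phi-\rho^-\tau\psi,\qquad \dot\beta=-\tau(\phi+u^-\psi).
\end{equation}
The first three conditions in \eqref{jump} give, with $\phi^+=\phi-[u]\psi$,
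\[
y^+=\dot j+\rho^+\tau\psi+\Gamma M_+\dot q/a_+,\qquad
w^+=-\tau\phi^+-\dot q,\qquad \dot v'^+=\ri\xi\phi^+ .
\]
Subtract the acoustic trace \eqref{acoustic} with amplitude $\phi^+$ and insert the difference in \eqref{plane}. The result is
\begin{equation}\label{master}
(Y_++Y_-)\phi+\big([\rho]\tau-[u]Y_+\big)\psi+X\dot q=0 .
\end{equation}

\subsection{Meaning of the Stability Conditions}

Let $B=\p_U\mathbb B$ and $l=\p_U\ell$. Let $b_0$ and $l_0$ be the derivatives of $\mathbb B$ and $\ell$ with respect to $\p_t\varphi$. By \eqref{subsonic}, $A_1$ is invertible on $\Sigma$, and its number of positive eigenvalues equals the number of rows of $B$. Denote by $E_{\rm in}$ and $E_{\rm out}$ the spectral subspaces of $A_0^{-1}A_1$ for its positive and negative eigenvalues.

The pair $(L,B)$ satisfies the {\it uniform Kreiss--Lopatinski\u{\i} condition} (UKL) if $B$ is bijective on the decaying subspace for all $\operatorname{Re}\tau\ge0$, $(\tau,\xi)\ne0$. For $\xi=0$ that subspace is $E_{\rm in}$. Under (UKL) we can therefore define
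\[
R=(B|_{E_{\rm in}})^{-1},\qquad \tilde\mu=l_0-lRb_0 .
\]

\begin{lemma}\label{lem:modes}
At any state, {\rm(S1)} is equivalent to {\rm(UKL)}. If it holds, then $\tilde\mu=\mu/|N|$.
\end{lemma}

\begin{proof}
The change of frame preserves (UKL), because it acts on frequencies by an invertible real linear map of $\xi$ and an imaginary shift of $\tau$ that is linear in $\xi$. A decaying trace in the kernel of $B$ corresponds to a solution $(\phi,\dot q)$ of \eqref{master} with $\psi=0$ such that
\[
\fs\cF'+\fm\cM'=(\kappa_0Y_-+\kappa_1\tau)\phi-\kappa_2\dot q=0 .
\]
The determinant of this $2\times2$ system is $-\Delta$, which proves the first claim.

By definition, $\tilde\mu\,\p_t\psi$ is the variation $\ell'$ of $\ell$ when the perturbation of $U$ lies in $E_{\rm in}$ and the variation of $\mathbb B$ vanishes. The normal speed then varies by $\sigma=\p_t\psi/|N|$. In the rest frame we take $k=0$ and $\tau\psi=\sigma$, so that $Y_\pm=\tau/a_\pm$ and $X=\Lambda/a_+$. Equations \eqref{jb} and \eqref{master} reduce to
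\begin{equation}\label{oneD}
(\dot j,\dot\beta,\dot q)=\dot j\,\bm r_1+\sigma\,\bm r_2 .
\end{equation}
On this vector $\cM'=\fs\ell'$ and $\cF'=-\fm\ell'$. Eliminating $\dot j$ gives $\mathfrak D\sigma=\mathfrak N\ell'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:models}}

In case (a), $(f_0,f_1,f_2)=(\mathcal K',0,1/\vartheta^+)$ and $\fs>0$. Hence $\kappa_0\ge0$, $\kappa_1=0$, and $\kappa_2>0$. In case (b), \eqref{pdot} gives $f_0>0$, $f_1=\p_j\cF\,\nu\rho^-/(1-M_-^2)$, and $f_2=0$. As $[u]>0$, it follows that $\kappa_0,\kappa_1>0$ and $\kappa_2\ge0$.

\medskip\noindent{\it Step 1: condition} (S1).
By conjugation we may assume $\operatorname{Im}\tau\ge0$. Then $\tau$, $\omega_\pm$, and $\varpi:=\kappa_0Y_-+\kappa_1\tau$ lie in the closed first quadrant, and $\operatorname{Im}(\omega_+\bar\tau)\le0$. The identity
\[
(\omega_++M_+\tau)\overline{(\tau+M_+\omega_+)}=M_+(|\tau|^2+|\omega_+|^2)+\omega_+\bar\tau+M_+^2\tau\bar\omega_+
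\]
shows that $\operatorname{Re}X>0$ and $\operatorname{Im}X\le0$. In particular, $\operatorname{Re}(\varpi X)\ge0$.

If $\kappa_2=0$, we are in case (b). Then $\varpi\ne0$, and so $\Delta=\varpi X\ne0$.

Suppose $\kappa_2>0$ and $\Delta=0$. Taking real parts gives $\operatorname{Re}\omega_\pm=0$, whence $\operatorname{Re}\tau=0$ and $X>0$. All terms of \eqref{Delta} now lie on the nonnegative imaginary axis, so $\omega_+=\omega_-=\varpi=0$. This forces $\kappa_1=0$ and $c_+^2(1-M_+^2)=c_-^2(1-M_-^2)$, which is excluded in both cases.

\medskip\noindent{\it Step 2: condition} (S2).
We have $\mathfrak N=\kappa_0+\kappa_1a_-+\kappa_2(a_++a_-)/\Lambda>0$. Using $\rho^\pm u^\pm=j$, we compute
\begin{align*}
\Lambda\cM'(\bm r_1)&=c_++c_-+[u]+\Gamma M_+\big([u]-[\rho]a_-\big),\\
\Lambda\cM'(\bm r_2)&=\rho^+c_++\rho^-c_--\Gamma M_+[\rho](c_-+u^-).
\end{align*}
In case (a), \eqref{conda} says that $\cM'(\bm r_2)\ge0$, and therefore
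\[
\mathfrak D=\mathcal K'\cM'(\bm r_2)+\frac1{\Lambda\vartheta^+}\Big(\frac{c_+c_-[\rho]^2}{\rho^+\rho^-}+[u]^2\Big)>0 .
\]
In case (b), put $\theta=\nu c_-/(1-M_-)$. By \eqref{pdot}, $\cF'(\bm r_1)=(1+\theta)\p_j\cF$ and $\cF'(\bm r_2)=\rho^-\theta\,\p_j\cF$. Thus
\[
\frac{\Lambda\mathfrak D}{\p_j\cF}=(1+\theta)\rho^+c_++\rho^-\big(c_--\theta(c_++[u])\big)
-\Gamma M_+[\rho]\big(c_-+u^--\theta[u]\big).
\]
This is positive, since \eqref{condb} gives $\theta(c_++[u])\le c_-$. \qed

\section{Unique Solvability of the Linearized Problem}\label{sec:lin}

\subsection{Linearization}

We freeze the coefficients of $L$ at a basic state $(\mathring U,\mathring\varphi)$ and linearize $\mathcal B$ at a possibly different one, $(U^a,\varphi^a)$. The resulting problem is
\begin{subequations}\label{LP}
\begin{alignat}{2}
&LV=F&\quad&\text{in }\Omega_T,\\
&BV+b_0\p_t\psi+b'\cdot\D_{x'}\psi=G&&\text{on }\Sigma_T,\\
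&lV+l_0\p_t\psi+l'\cdot\D_{x'}\psi-\textstyle\sum a^{in}\p_i\p_n\psi=G'&&\text{on }\Sigma_T,\label{LPc}
\end{alignat}
\end{subequations}
with $(V,\psi)=0$ for $t<0$. The coefficients of $L$ are smooth functions of $\mathbf a=(\mathring U,\D\mathring\Psi)$. Those on the boundary are smooth functions of $\mathbf b=(U^a,\D_{\rm tan}\varphi^a,\D^2_{x'}\varphi^a)$.

Let $\mathcal O$ be the set of values $(\mathbf a,\mathbf b)$ at which $A_1$ is invertible, (UKL) holds, and $\tilde\mu>0$. It is open, because the decaying subspaces depend continuously on the parameters \cite{M01}. We assume:
\begin{itemize}
\item[(H)] $\mathbf a$ ranges in a compact set on which $A_0>0$ and $\pm\p_1\mathring\Phi^\pm>0$, and $(\mathbf a|_\Sigma,\mathbf b)$ ranges in a compact subset of $\mathcal O$. The Lipschitz norms of $\mathbf a$ and $\mathbf b$ are at most $K$.
\end{itemize}
For estimates of order $s=m$ we also assume
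\[
\|\mathbf a-\bar{\mathbf a}\|_m+|\mathbf a-\bar{\mathbf a}|_m+|\mathbf b-\bar{\mathbf b}|_m\le K,
\]
where bars denote the values at the planar front. The constants in this section depend only on $K$, $T_*$, and the compact sets.

\begin{theorem}\label{thm:lin}
Let $s\in\{0,m\}$. There is $T_0>0$ such that, for $T\le T_0$, $F\in\mathscr F^s(\Omega_T)$, and $G,G'\in\mathscr F^s(\Sigma_T)$, problem \eqref{LP} has a unique solution in $\mathscr Z^s$. It satisfies
\begin{equation}\label{linest}
\VERT(V,\psi)\VERT_s\lesssim T^{1/2}\|F\|_s+|G|_s+|G'|_s .
\end{equation}
\end{theorem}

\subsection{The Problem with a Given Front}

Extend $\mathbf a$ and $\mathbf b$ to all $t\in\R$, constant in $t$ outside $(-T_*,T)$. We use the classical theory of the problem
\begin{equation}\label{fixed}
LV=F\quad\text{for }x_1>0,\qquad BV=G\quad\text{for }x_1=0 .
\end{equation}
It is due to {\sc Kreiss} \cite{K70} and, for coefficients of limited smoothness, to {\sc Majda} \cite{Maj83} and {\sc M\'etivier} \cite{M01}; see also \cite[Chapters 9 and 12]{BS07}. It applies because $L$ is symmetric and each of its blocks has constant multiplicities, so that the block structure condition holds \cite{M00}.

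\begin{proposition}\label{prop:kreiss}
Under the assumptions above, the following hold.
\begin{itemize}
\item[\rm(i)] For $\gamma\ge\gamma_0$ and $F,G\in e^{\gamma t}L^2$ on the whole time axis, \eqref{fixed} has a unique solution $V\in e^{\gamma t}L^2$. Its trace belongs to $e^{\gamma t}L^2$, and
\begin{equation}\label{kreiss}
\gamma^{1/2}\|e^{-\gamma t}V\|_{L^2}+|e^{-\gamma t}V|_{L^2}\lesssim
\gamma^{-1/2}\|e^{-\gamma t}F\|_{L^2}+|e^{-\gamma t}G|_{L^2}.
\end{equation}
Up to any time, the solution depends only on the data up to that time.
\item[\rm(ii)] For small $T$, $s\in\{0,m\}$, and $F,G\in\mathscr F^s$, there is a unique solution $V\in\mathscr F^s(\Omega_T)$, and
\begin{equation}\label{kreissT}
T^{-1/2}\|V\|_s+|V|_s\lesssim T^{1/2}\|F\|_s+|G|_s .
\end{equation}
\end{itemize}
\end{proposition}

The invertibility of $A_1$ and (UKL) are often assumed for all $x_1\ge0$. Under (H) they hold in a layer $0\le x_1\le\delta_0$ whose width depends only on the constants, and this suffices. Indeed, a cut-off in $x_1$ commutes with $L$ up to a bounded operator, and Friedrichs' theory of symmetric systems applies outside the layer.

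\subsection{Estimate of the Outgoing Waves}

Let $\Pi_0$ be the projector onto $E_{\rm out}$ along $E_{\rm in}$. The next lemma says that rapid oscillations of the front in time produce, to leading order, only waves that leave the front. It refines \eqref{kreissT} by means of the usual separation of modes in the hyperbolic region of frequencies.

\begin{lemma}\label{lem:key}
For every $\varepsilon>0$ there are $C_\varepsilon,T_\varepsilon>0$ with the following property. If $T\le T_\varepsilon$, $\psi\in\mathscr F^1(\Sigma_T)$, and $V\in\mathscr F^0(\Omega_T)$ solves \eqref{fixed} with $F=0$ and $G=b_0\p_t\psi$, then
\[
|\Pi_0V|_0\le\varepsilon|\p_t\psi|_0+C_\varepsilon|\D_{x'}\psi|_0 .
\]
\end{lemma}

\begin{proof}
Extend $\psi$ by even reflection at $t=T$, so that it is supported in $0\le t\le2T$. Solve \eqref{fixed} on the whole time axis, and take $\gamma=1/T$. By causality this extends $V$. In this proof $\|\cdot\|$ and $|\cdot|$ denote $L^2$ norms on $\R\times\Omega$ and $\R\times\Sigma$.

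Choose $\zeta(x_1)$ supported in the layer, with $\zeta(0)=1$, and put
\[
W=e^{-\gamma t}\zeta V,\qquad \tilde\psi=e^{-\gamma t}\psi,\qquad
\mathcal N=|(\gamma+\p_t)\tilde\psi|,\qquad L_\gamma=L+\gamma A_0 .
\]
Then \eqref{kreiss} gives
\begin{equation}\label{Wbound}
\|W\|+\|L_\gamma W\|\lesssim\gamma^{-1/2}\mathcal N,\qquad |W|\lesssim\mathcal N .
\end{equation}
In the layer,
\[
A_1^{-1}L_\gamma=\p_1+\cG,\qquad
\cG=\cG_0(\gamma+\p_t)+\sum_{i\ge2}\cG_i\p_i,\qquad \cG_i=A_1^{-1}A_i .
\]
Let $\tau=\gamma+\ri\sigma$ be the symbol of $\gamma+\p_t$. For a small $\delta>0$, define the multiplier $\varrho=\varrho_*(|\xi|/(\delta|\tau|))$. Here $\varrho_*$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Below, $C$ is independent of $\delta$.

\medskip\noindent{\it Step 1: the region $|\xi|\ge\delta|\tau|$.}
Let $W'=(1-\varrho)W$. By \eqref{CM}, $[\cG,\varrho]$ is bounded on $L^2$ uniformly in $\gamma$. Hence $\|L_\gamma W'\|\le C_\delta\gamma^{-1/2}\mathcal N$. On the boundary,
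\[
BW'=b_0(1-\varrho)(\gamma+\p_t)\tilde\psi+[b_0,\varrho](\gamma+\p_t)\tilde\psi-[B,\varrho]W .
\]
The first term has norm at most $C\delta^{-1}|\D_{x'}\tilde\psi|$, because $|\tau|\le|\xi|/\delta$ on the support of $1-\varrho$. The other two have norm at most $C_\delta\gamma^{-1}\mathcal N$, by \eqref{CM} with $Z=\gamma$. Applying \eqref{kreiss} to $e^{\gamma t}W'$, we obtain
\begin{equation}\label{step1}
|(1-\varrho)W|\le C\delta^{-1}|\D_{x'}\tilde\psi|+C_\delta\gamma^{-1}\mathcal N .
\end{equation}

\medskip\noindent{\it Step 2: a projector in the region $|\xi|\le2\delta|\tau|$.}
The eigenvalues of $\cG_0$ are real and bounded away from zero. Therefore, for $\eta$ in a polydisc of fixed radius $r$ in $\mathbb C^{d-1}$, the matrix $\cG_0+\sum\eta_i\cG_i$ has no imaginary eigenvalues. Its spectral projector $\Pi(\eta)$ for the left half-plane is holomorphic in $\eta$ and smooth in $\mathbf a$, and $\Pi(0)=\Pi_0$. By Cauchy's estimates,
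\[
\Pi(\eta)=\sum_\alpha\Pi_\alpha\eta^\alpha,\qquad \|\Pi_\alpha\|_{W^{1,\infty}}\le Cr^{-|\alpha|}
\]
in the layer. Since $\Pi(\eta)$ commutes with $\cG_0+\sum\eta_i\cG_i$, we have
\begin{equation}\label{commute}
[\cG_0,\Pi_\alpha]+\sum_{i\ge2}[\cG_i,\Pi_{\alpha-e_i}]=0,
\end{equation}
where terms with a negative index are omitted.

Take $\delta\le r/4$ and define
\[
\varrho_\alpha=(\ri\xi/\tau)^\alpha\varrho,\qquad
\mathsf P=\sum_\alpha\Pi_\alpha\,\varrho_\alpha ,
\]
with the multiplier applied first. As $|\varrho_\alpha|\le(2\delta)^{|\alpha|}$, the series converges in operator norm on $L^2$ for each $x_1$, and
\begin{equation}\label{close}
\|\mathsf P-\Pi_0\varrho\|_{L^2\to L^2}\le C\delta .
\end{equation}

We claim that $[\p_1+\cG,\mathsf P]$ is bounded on $L^2$ uniformly in $\gamma$. The terms in which a derivative falls on $\Pi_\alpha$ are bounded by $C\sum_\alpha(2\delta/r)^{|\alpha|}$. The terms containing $[\cG_i,\varrho_\alpha]$ are bounded by \eqref{CM}. They are summable, because the derivatives of order at most $n$ of $\varrho_\alpha$ on the half-sphere are bounded by $C_{\delta,n}(1+|\alpha|)^n(2\delta)^{|\alpha|}$. Since $\ri\xi_i\varrho_\alpha=\tau\varrho_{\alpha+e_i}$, what remains is
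\[
\sum_\alpha\Big([\cG_0,\Pi_\alpha]+\sum_{i\ge2}[\cG_i,\Pi_{\alpha-e_i}]\Big)\tau\varrho_\alpha ,
\]
and this vanishes by \eqref{commute}. The claim follows. With \eqref{Wbound}, it shows that $W''=\mathsf PW$ satisfies
\begin{equation}\label{W2}
\|W''\|+\|L_\gamma W''\|\le C_\delta\gamma^{-1/2}\mathcal N .
\end{equation}

\medskip\noindent{\it Step 3: the energy identity.}
The symmetry of $L$ gives
\[
2\gamma\int A_0W''\cdot\overline{W''}-\int_{\R\times\Sigma}A_1W''\cdot\overline{W''}
=2\operatorname{Re}\int L_\gamma W''\cdot\overline{W''}+\sum_i\int(\p_iA_i)W''\cdot\overline{W''} .
\]
This is justified by mollification in $(t,x')$ and Friedrichs' lemma, as $W''$ has an $L^2$ trace and $A_1$ is invertible on its support. The first integral is nonnegative, and the right-hand side is at most $C_\delta\gamma^{-1}\mathcal N^2$ by \eqref{W2}.

The matrix $A_1$ is negative definite on $E_{\rm out}$. By \eqref{close} and \eqref{Wbound}, the trace of $W''$ differs from the $E_{\rm out}$-valued function $\Pi_0\varrho W$ by at most $C\delta\mathcal N$ in $L^2$. Hence
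\begin{equation}\label{step3}
|\Pi_0\varrho W|\le(C\delta+C_\delta\gamma^{-1/2})\mathcal N .
\end{equation}

Add \eqref{step1} and \eqref{step3}, and recall that $e^{-\gamma t}$ is comparable to $1$ on $[0,2T]$. The lemma follows by choosing first $\delta$ and then $T=1/\gamma$ small.
\end{proof}

\subsection{Parabolic Equation for the Front}

The next estimate is the analogue of the surface energy estimate in \cite[\S3]{TW22}. Here it also controls $\p_t\psi$.

\begin{lemma}\label{lem:heat}
For $s\in\{0,m\}$ and small $T$, the operator $\mathcal P=\tilde\mu\p_t-\sum a^{in}\p_i\p_n$ is an isomorphism from $\mathscr Y^s$ onto $\mathscr F^s(\Sigma_T)$, and $\langle\psi\rangle_s\lesssim|\mathcal P\psi|_s$.
\end{lemma}

\begin{proof}
Multiply $f=\mathcal P\psi$ by $\p_t\psi$ and integrate by parts. This gives
\[
\int_{\Sigma_T}\tilde\mu|\p_t\psi|^2+\frac12\int_{\Sigma}\sum a^{in}\p_i\psi\,\p_n\psi\Big|_{t=T}
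\lesssim\big(|f|_0+|\D_{x'}\psi|_0\big)|\p_t\psi|_0+|\D_{x'}\psi|_0^2 .
\]
Together with the elliptic estimate at fixed $t$, this yields $\langle\psi\rangle_0\lesssim|f|_0+|\D_{x'}\psi|_0$. The last term is absorbed by \eqref{poinc}.

For $s=m$ we apply this estimate to $\D_{\rm tan}^\alpha\psi$ with $|\alpha|\le m$. By \eqref{moser} and \eqref{poinc}, the commutators are $O(T\langle\psi\rangle_m)$ and can be absorbed.

The same bounds hold for all convex combinations of $\mathcal P$ and the heat operator. The latter is onto, by the Fourier transform in $x'$. The method of continuity completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

Let $V_\natural$ solve \eqref{fixed} with data $(F,G)$. For $\psi\in\mathscr Y^s$, let $V_\psi$ solve \eqref{fixed} with data $(0,-b_0\p_t\psi-b'\cdot\D_{x'}\psi)$. By \eqref{kreissT} and \eqref{poinc},
\begin{equation}\label{Vpsi}
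T^{-1/2}\|V_\psi\|_s+|V_\psi|_s\lesssim\langle\psi\rangle_s .
\end{equation}
The first two equations in \eqref{LP} are equivalent to $V=V_\natural+V_\psi$. Write $V_\psi=RBV_\psi+(I-RB)V_\psi$ on the boundary. Then \eqref{LPc} becomes
\begin{equation}\label{front}
\mathcal P\psi+\mathcal E\psi=G'-lV_\natural,\qquad
\mathcal E\psi:=l(I-RB)V_\psi+(l'-lRb')\cdot\D_{x'}\psi .
\end{equation}

We claim that, for every $\varepsilon>0$ and $T\le T_\varepsilon$,
\begin{equation}\label{small}
|\mathcal E\psi|_s\le\big(C\varepsilon+C_\varepsilon'T^{1/2}\big)\langle\psi\rangle_s .
\end{equation}
The matrix $I-RB$ vanishes on $E_{\rm in}$, so $I-RB=(I-RB)\Pi_0$. Therefore \eqref{moser}, \eqref{poinc}, and \eqref{Vpsi} give
\[
|\mathcal E\psi|_s\lesssim\sum_{|\alpha|\le s}|\Pi_0\D_{\rm tan}^\alpha V_\psi|_0+T^{1/2}\langle\psi\rangle_s .
\]
Split $\D_{\rm tan}^\alpha V_\psi=V_1+V_2$, where $V_1$ solves \eqref{fixed} with data $(0,-b_0\p_t\D_{\rm tan}^\alpha\psi)$. The data of $V_2$ are then
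\[
F_2=[L,\D_{\rm tan}^\alpha]V_\psi,\qquad
G_2=[B,\D_{\rm tan}^\alpha]V_\psi+[b_0,\D_{\rm tan}^\alpha]\p_t\psi-\D_{\rm tan}^\alpha(b'\cdot\D_{x'}\psi).
\]
By \eqref{moser}, \eqref{poinc}, and \eqref{Vpsi}, we have $\|F_2\|_0+|G_2|_0\lesssim T^{1/2}\langle\psi\rangle_s$. Hence $|V_2|_0\lesssim T^{1/2}\langle\psi\rangle_s$ by \eqref{kreissT}. Lemma~\ref{lem:key}, applied to $-\D_{\rm tan}^\alpha\psi$, gives
\[
|\Pi_0V_1|_0\le\varepsilon|\p_t\psi|_s+C_\varepsilon|\D_{x'}\psi|_s .
\]
With \eqref{poinc}, this proves \eqref{small}.

Choose $\varepsilon$, and then $T_0$, so small that $\mathcal P^{-1}\mathcal E$ has norm at most $\frac12$ on $\mathscr Y^s$. Then \eqref{front} has a unique solution, and $\langle\psi\rangle_s\lesssim|G'|_s+|V_\natural|_s$. Estimate \eqref{linest} follows from \eqref{kreissT} and \eqref{Vpsi}. \qed

\section{Nonlinear Iteration}\label{sec:it}

\subsection{Reducing to Zero Initial Data}

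Let the data be as in Theorem~\ref{thm:main}. Differentiate \eqref{NPa} and \eqref{speed} in time. By induction, the trace theorem and the product rules in Sobolev spaces give
\[
U_{(n)}\in H^{m+1-n}(\Omega),\qquad \varphi_{(n)}\in H^{m+3/2-n}(\R^{d-1})\qquad\text{for }1\le n\le m,
\]
with continuous dependence on the data. A bounded right inverse of the trace map then yields $z^a=(U^a,\varphi^a)$ with
\[
U^a-\bar U\in H^{m+1}(\R\times\Omega),\qquad \varphi^a\in H^{m+2}(\R\times\Sigma),
\]
which has the given initial values and these time derivatives at $t=0$.

The boundary values at $t=0$, together with their limit at infinity, form a compact set. By Lemma~\ref{lem:modes}, it gives a compact subset of $\mathcal O$. We can therefore fix $T_*>0$ and $\epsilon_*\in(0,1]$ with the following property. For $T\le T_*$ and $\VERT z\VERT_m\le\epsilon_*$, the basic states $z^a+z$ and $z^a$ satisfy the assumptions of \S\ref{sec:lin}, with constants independent of $T$ and $z$.

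The time derivatives of $L(z^a)U^a$ and $\mathcal B(z^a)$ of order at most $m-1$ vanish at $t=0$. Consequently
\[
f^a=-\mathbf 1_{t>0}L(z^a)U^a\in\mathscr F^m(\Omega_T),\qquad
g^a=-\mathbf 1_{t>0}\mathcal B(z^a)\in\mathscr F^m(\Sigma_T),
\]
and $|g^a|_m\to0$ as $T\to0$.

Let $\mathcal B'$ be the linearization of $\mathcal B$ at $z^a$, and put $\mathcal Q(z)=\mathcal B(z^a+z)-\mathcal B(z^a)-\mathcal B'z$. The operator $\mathcal B$ is a smooth function of $(U,\D_{\rm tan}\varphi,\D_{x'}^2\varphi)$, and $\VERT\cdot\VERT_s$ controls all these arguments in $H^s(\Sigma_T)$. Taylor's formula therefore gives
\begin{equation}\label{Q}
|\mathcal Q(z)|_m\lesssim\epsilon^2,\qquad |\mathcal Q(z)-\mathcal Q(z')|_0\lesssim\epsilon\,\VERT z-z'\VERT_0
\end{equation}
for $z,z'$ in the ball $\mathscr B_\epsilon=\{z\in\mathscr Z^m:\VERT z\VERT_m\le\epsilon\}$ with $\epsilon\le\epsilon_*$.

\subsection{Proof of Theorem \ref{thm:main}}

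\noindent{\it Step 1: existence.}
For $z\in\mathscr B_\epsilon$, let $\mathcal Tz=(\tilde V,\tilde\psi)\in\mathscr Z^m$ be the solution, given by Theorem~\ref{thm:lin}, of
\[
L(z^a+z)\tilde V=f^a+\big(L(z^a)-L(z^a+z)\big)U^a,\qquad
\mathcal B'(\tilde V,\tilde\psi)=g^a-\mathcal Q(z).
\]
Since $\D U^a\in H^m$, the interior source is bounded in $\mathscr F^m(\Omega_T)$. By \eqref{linest} and \eqref{Q},
\[
\VERT\mathcal Tz\VERT_m\le C\big(T^{1/2}+|g^a|_m+\epsilon^2\big).
\]

Let $\mathcal Tz'=(\tilde V',\tilde\psi')$ for another $z'\in\mathscr B_\epsilon$. The difference $\mathcal Tz-\mathcal Tz'$ solves \eqref{LP} with the sources
\[
\big(L(z^a+z')-L(z^a+z)\big)(U^a+\tilde V')\qquad\text{and}\qquad \mathcal Q(z')-\mathcal Q(z).
\]
As $\D(U^a+\tilde V')$ is bounded, \eqref{linest} with $s=0$ gives
\[
\VERT\mathcal Tz-\mathcal Tz'\VERT_0\le C\big(T^{1/2}+\epsilon\big)\VERT z-z'\VERT_0 .
\]

Choose $\epsilon$ and then $T$ small. Then $\mathcal T$ maps $\mathscr B_\epsilon$ into itself and is a contraction for $\VERT\cdot\VERT_0$. The ball is complete for this norm, by weak compactness. If $z$ is the fixed point, then $z^a+z$ solves \eqref{NP} and has the stated regularity. For small $\epsilon$ and $T$, it also satisfies \eqref{subsonic} and $[\rho]\ne0$.

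\medskip\noindent{\it Step 2: uniqueness.}
Take a second solution with the same regularity, and let $t_0$ be the largest time up to which it equals the first. Suppose $t_0<T$. For both solutions $U$, $\D_{\rm tan}\varphi$, and $\D_{x'}^2\varphi$ are Lipschitz. They agree at $t=t_0$; for $\p_t\varphi$ this follows from \eqref{speed}.

Let $z''$ be the difference of the solutions, extended by zero for $t<t_0$. Up to time $t_0+h$, it solves \eqref{LP} with all coefficients taken at the first solution, and with
\[
\|F\|_0\lesssim\VERT z''\VERT_0,\qquad |G|_0+|G'|_0\lesssim h\,\VERT z''\VERT_0 .
\]
Theorem~\ref{thm:lin} with $s=0$ and initial time $t_0$ gives $\VERT z''\VERT_0\lesssim h^{1/2}\VERT z''\VERT_0$. Thus $z''=0$ for small $h$, a contradiction.

\medskip\noindent{\it Step 3: continuous dependence.}
If compatible data converge, so do $z^a$, $f^a$, and $g^a$ in their respective spaces. The choices of $\epsilon$ and $T$ in Step 1 can therefore be made uniform along the tail of the sequence. For fixed $z$, the values $\mathcal Tz$ converge in $\mathscr Z^0$ by \eqref{linest}. Since the contraction is uniform, the fixed points converge in $\mathscr Z^0$ as well. They are bounded in $\mathscr Z^m$, and interpolation gives the assertion. \qed

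\appendix
\section{Instability with or without Curvature Terms}\label{app}

Call a planar front {\it violently unstable} if the linearized problem has decaying normal modes with arbitrarily large $\operatorname{Re}\tau$. That problem is then ill posed in the sense of Hadamard. Part (i) below is the Darrieus--Landau instability at finite Mach number; compare {\sc Kadowaki} \cite{Kad95}.

\begin{proposition}\label{prop:inst}
A planar front is violently unstable in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\fs=\fm=0$, $\mathfrak D>0$, and $[u](\rho^+f_0-[u]f_2)>0$;
\item[\rm(ii)] $\mathfrak N\neq0$, and either $\mu<0$ or $\Delta$ has a zero with $\operatorname{Re}\tau>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Normal modes correspond to nonzero solutions $(\phi,\psi,\dot q)$ of \eqref{master}, $\cM'+\fs k^2\psi=0$, and $\cF'-\fm k^2\psi=0$. By \eqref{forms} and \eqref{jb}, the determinant of this system is
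\[
D=\det\begin{pmatrix}
Y_++Y_-&[\rho]\tau-[u]Y_+&X\\
{[u]}Y_--[\rho]\tau&\fs k^2-([u]\rho^-+[\rho]u^-)\tau&-\rho^+\\
f_0Y_-+f_1\tau&(f_1u^--f_0\rho^-)\tau-\fm k^2&-f_2
\end{pmatrix}=D_0-k^2\Delta .
\]
Here $D_0$ is the value for $\fs=\fm=0$. The functions $D_0$ and $\Delta$ are homogeneous in $(\tau,k)$ of degrees $2$ and $1$, holomorphic in $\operatorname{Re}\tau>0$, and real for $\tau\ge0$. Expansion along the second column at $\tau=0$, and elimination of $\dot q$ as in \eqref{oneD} at $k=0$, give
\[
D_0(0,1)=[u](\rho^+f_0-[u]f_2)\,Y_+Y_-\big|_{(0,1)},\qquad
D_0(1,0)=-\frac{\Lambda\mathfrak D}{a_+a_-}.
\]

In case (i), $D_0(\cdot,1)$ changes sign on $(0,\infty)$. Hence there is $z>0$ such that $\tau=zk$ is a root for every $k$.

In case (ii), let $k\to\infty$. Locally uniformly in $\operatorname{Re}z>0$,
\[
k^{-3}D(kz,k)\to-\Delta(z,1),\qquad
k^{-4}D(k^2z,k)\to-\frac{\Lambda}{a_+a_-}\,z(\mathfrak Dz+\mathfrak N).
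\]
Neither limit vanishes identically, since $\mathfrak N\ne0$. By Hurwitz's theorem, a zero $z_0$ of $\Delta(\cdot,1)$ with $\operatorname{Re}z_0>0$ produces roots $\tau\sim z_0k$. If $\mu<0$, there are roots $\tau\sim k^2/|\mu|$.
\end{proof}

The fronts of Theorem~\ref{thm:models}(b) have $\mathfrak D>0$, $[u]>0$, $f_0>0$, and $f_2=0$. They all fall under (i) when the curvature terms are removed.

\end{document}
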